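\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Dp}{\mathcal{D}_p}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf A Short Proof for Optimal Norm Estimation in Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kane, Nelson, and Woodruff showed that for fixed $0<p<2$, the $L_p$ norm of
a vector receiving $m$ integer updates of magnitude at most $M$ can be
$(1\pm\eps)$-approximated in one pass with $O(\eps^{-2}\log(mM))$ bits. The
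difficult part of their proof is that limited independence suffices for a
sum of $p$-stable variables, although these have infinite variance. We
replace this part by a few lines. The estimator sees the sum only through a
cosine, so each summand can be reduced modulo $2\pi$. This makes the
summands bounded without introducing any error, and Taylor's theorem then
applies directly. We obtain the same space, success probability, and
independence parameter $k$. We also close a gap in the original analysis,
which treats the estimator's scale as if it did not depend on the sketch.
\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and can remember very little of
it. Since the work of Alon, Matias, and Szegedy \cite{AMS}, norm estimation
has been a basic test of what such algorithms can do. A vector
$a\in\mathbb{Z}^n$ starts at zero and receives $m$ updates $(i,v)$, each of
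which adds an integer $v\in[-M,M]$ to $a_i$. At the end we want
$\|a\|_p=(\sum_i|a_i|^p)^{1/p}$ to within a factor $1\pm\eps$.

For $0<p<2$, Indyk \cite{Indyk} solved the problem by keeping
$O(\eps^{-2})$ inner products of $a$ with $p$-stable random vectors.
Generating those vectors with Nisan's pseudorandom generator \cite{Nisan}
cost an extra logarithmic factor in space. Kane, Nelson, and Woodruff (KNW)
\cite[Theorem 2.1]{KNW08} removed this factor. They introduced an estimator
based on an average of cosines and analyzed it under $k$-wise independence,
for $k=\Theta(\log(1/\eps)/\log\log\log(1/\eps))$.

\subsection{Results and Techniques}

We give a short, self-contained proof of the KNW theorem
(Theorem~\ref{thm:main}).

\subsubsection{Limited independence and $p$-stable sums}

Let $X=\sum_i a_iX_i$, where the $X_i$ are $k$-wise independent and
$p$-stable. One has to show that $\E[\cos(tX)]$ is close to its value under
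full independence. The natural plan is to expand the cosine and match
moments, but the moments do not exist. KNW therefore truncate the summands.
Truncation changes the cosine, and they correct for this by an approximate
inclusion--exclusion over pairs of sets of large summands. Each resulting
term gets a conditional Taylor expansion, which is controlled by tail
estimates for the stable density and a combinatorial moment bound. A
specially built entire function then shows that the median of the counters
gives a constant-factor approximation.

We instead reduce each $ta_iX_i$ modulo $2\pi$, to an angle
$\theta_i\in[-\pi,\pi)$. This does not change $e^{\ii tX}$, so there is
nothing to correct. The variance of $\theta_i$ is bounded directly by the
definition of the stable law:
\[
\E[(\theta_i/\pi)^2]\le\E[1-\cos\theta_i]=1-e^{-|ta_i|^p}\le|ta_i|^p .
\]
A single Taylor expansion now gives the characteristic function of $X$
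(Lemma~\ref{lem:main}), and the claim about the median follows by L\'evy's
continuity theorem. We need no inclusion--exclusion, conditioning, density
estimates, complex analysis, or auxiliary test function.

The algorithm and the plan of matching moments are due to KNW. The routine
parts of our proof (the variance bound, the discretization, and the
reduction of the universe) also follow theirs.

\subsubsection{The scale of the estimator}

The estimator averages $\cos(A_j/A)$ over the counters $A_j$, where $A$ is
the median of the $|A_j|$. Lemma 2.9 of \cite{KNW08} analyzes this average
for a fixed scale. It is then applied to $A$, which depends on the same
counters. We justify this step in two ways, either of which proves the
theorem.

The shorter way is to compute $A$ to only one significant bit, so that it
has $O(1)$ likely values. Section~\ref{sec:exact} shows that the exact
median works as well. For $p>1$ this needs no further assumption. For
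$p\le1$ we choose the pairwise independent family of row seeds to be
$O(1/p)$-wise independent, which does not affect the space bound. Some such
care is necessary: for small $p$, there are pairwise independent rows on
which the estimator with the exact median fails (Section~\ref{sec:example}).

\subsection{Other Previous Work}

The conference version \cite{KNW10} of the KNW paper takes the scale from a
second, independent sketch. It also analyzes Indyk's median estimator under
limited independence, by a smoothing method called FT-mollification, and it
lowers $k$ for the cosine estimator to $O(\log(1/\eps)/\log\log(1/\eps))$.
We do not reprove these additions, which leave the space bound unchanged.
Its proofs still rest on truncation and inclusion--exclusion. The faster
algorithm of Kane, Nelson, Porat, and Woodruff \cite{KNPW} uses the main
lemma of \cite{KNW10} as a black box.

The general result closest to our Lemma~\ref{lem:main} is due to Gopalan,
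Kane, and Meka \cite[Section 4]{GKM}, extending work of Gopalan and
Yehudayoff \cite{GY}. It says that limited independence fools products of
variables in the complex unit disk whose total variance is small. Applied to
the factors $e^{\ii ta_iX_i}$, it gives a bound like ours, with a better
dependence on $k$. Their proof also passes to principal logarithms, but only
for factors that stay close to their means, and the general case takes a
further argument. Our factors have modulus one, so their logarithms are
always bounded and purely imaginary, and no such distinction arises. Pettie
and Wang \cite{PW} estimate many other moments from the phases of linear
sketches, assuming fully random hash functions.

\subsection{Notation}

We write $[r]=\{1,\dots,r\}$ and $\ii=\sqrt{-1}$. The median of $r$ numbers
is the $\lceil r/2\rceil$th smallest. Constants may depend on $p$, and we
assume without loss of generality that $\eps$ is below a small constant.
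Space is counted in bits. As in \cite{KNW08}, space bounds omit an additive
$O(\log\log n)$, which pays for the assumption $n=O(m^2)$
(Section~\ref{sec:universe}). We also assume $\eps\ge m^{-1/2}$, since
otherwise the whole stream fits in $O(\eps^{-2}\log(mM))$ bits.

\section{$L_p$ Estimation $(0<p<2)$}

Figure~\ref{fig:alg} shows the KNW algorithm. Section~\ref{sec:alg} contains
a complete proof of the space bound, and Section~\ref{sec:exact} adds the
variant with the exact median.

\subsection{The Optimal Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
Fix $0<p<2$. The algorithm of Figure~\ref{fig:alg} can be implemented in
$O(\eps^{-2}\log(mM))$ bits so that its output is $(1\pm\eps)\|a\|_p$ with
probability at least $2/3$. Either of the following implementations works.
\begin{enumerate}
\item[(a)] The seeds are pairwise independent, and $A$ is rounded down to a
power of $2$.
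\item[(b)] $A$ is not rounded, and the seeds are $\ell$-wise independent,
where $\ell$ is the least even integer greater than $2/p$. (For $p>1$ this
is $\ell=2$.)
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\fbox{\parbox{0.95\textwidth}{\small
\begin{enumerate}
\item Keep $r=\Theta(\eps^{-2})$ counters $A_j=\sum_i a_iX_{i,j}$. The
entries of each row $(X_{i,j})_{i\in[n]}$ have law $\Dp$ and are $k$-wise
independent, with $k=\Theta(\log(1/\eps)/\log\log\log(1/\eps))$. The rows
are generated from pairwise independent seeds.
\item With $A$ the median of $|A_1|,\dots,|A_r|$, return
\[
A\cdot\Big(-\ln\Big(\frac1r\sum_{j=1}^r\cos(A_j/A)\Big)\Big)^{1/p},
\]
or $0$ if this expression is undefined.
\end{enumerate}}}
\caption{The $L_p$ estimation algorithm of \cite{KNW08}.}\label{fig:alg}
\end{figure}

We take $r=\lceil\eps^{-2}\rceil$ and let $k$ be the least even integer
above $4\ln(1/\eps)/\ln\ln\ln(1/\eps)$. We will prove that the relative
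error is $O(\eps)$. Dividing $\eps$ by a constant then gives the theorem.

\begin{definition}[see \cite{Zolotarev}]
The \emph{$p$-stable distribution} $\Dp$ is the law of a real random
variable $Z$ with $\E[e^{\ii tZ}]=e^{-|t|^p}$ for all real $t$.
\end{definition}

This function is real and integrable, so $\Dp$ is symmetric and has a
density. The next lemma is the main step.

\begin{lemma}\label{lem:main}
Let $k\ge2$ be even, let $X_1,\dots,X_n\sim\Dp$ be $k$-wise independent, and
let $X=\sum_i a_iX_i$, where $a\in\mathbb{R}^n$ and $\|a\|_p=1$. For every
real $t$,
\[
\Big|\E[e^{\ii tX}]-e^{-|t|^p}\Big|\le
2\Big(\frac{\pi e^{|t|^p}}{\ln k}\Big)^k .
\]
\end{lemma}

\begin{proof}
Let $\theta_i\in[-\pi,\pi)$ be congruent to $ta_iX_i$ modulo $2\pi$. The
$\theta_i$ are symmetric and $k$-wise independent. Since
$(\theta/\pi)^2\le1-\cos\theta$ on $[-\pi,\pi]$,
\begin{equation}\label{eq:var}
\E[(\theta_i/\pi)^2]\le 1-e^{-|ta_i|^p}\le|ta_i|^p .
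\end{equation}
Let $S=\sum_i\theta_i$, and let $S'$ be the sum of fully independent copies
of the $\theta_i$. Then $e^{\ii S}=e^{\ii tX}$ and
$\E[e^{\ii S'}]=\prod_ie^{-|ta_i|^p}=e^{-|t|^p}$.

The bounded variables $S$ and $S'$ have the same first $k$ moments. On the
real line, $e^{\ii x}$ differs from its Taylor polynomial of degree $k-1$ by
at most $x^k/k!$. Hence for every $s>0$,
\[
\big|\E[e^{\ii S}]-\E[e^{\ii S'}]\big|
\le\frac{2\,\E[(S')^k]}{k!}
\le\frac{2\,\E[\cosh(sS')]}{s^k}
=\frac2{s^k}\prod_i\E[\cosh(s\theta_i)],
\]
where the equality uses symmetry and independence. Comparing power series
shows that $\cosh(s\theta)\le1+(\theta/\pi)^2e^{\pi s}$ for
$|\theta|\le\pi$. By \eqref{eq:var}, the product is therefore at most
$\exp(e^{\pi s}|t|^p)$. Take $s=(\ln k)/\pi$.
\end{proof}

We draw two consequences for the counters of Figure~\ref{fig:alg}. In both,
$a\ne0$ and $\lambda=\|a\|_p$.

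\begin{lemma}\label{lem:median}
There are constants $0<\alpha<\beta$ such that, once $k$ exceeds a constant,
the median of the $|A_j|$ lies in $(\alpha\lambda,\beta\lambda)$ with
probability at least $0.9$.
\end{lemma}

\begin{proof}
Choose $\alpha,\beta$ with $\Pr[\alpha<|Z|<\beta]>0.95$ for $Z\sim\Dp$. For
all large $k$, every $X$ as in Lemma~\ref{lem:main} satisfies the same
inequality. Otherwise there would be a sequence of counterexamples with
$k\to\infty$. By that lemma their characteristic functions converge
pointwise to that of $Z$. By L\'evy's continuity theorem they then converge
to $Z$ in distribution, a contradiction.

So the expected fraction of $j$ with
$|A_j|\notin(\alpha\lambda,\beta\lambda)$ is at most $0.05$. If the median
is outside this interval, the fraction is at least $1/2$. Apply Markov's
inequality.
\end{proof}

For $t\ge0$, let
\[
\Delta(t)=\Big|\frac1r\sum_{j=1}^r\cos(tA_j/\lambda)-e^{-t^p}\Big| .
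\]

\begin{lemma}\label{lem:cos}
Let $L$ be a constant and let $\eps$ be small enough in terms of $L$. For
each $t\in[0,L]$ we have $|\E[\cos(tA_j/\lambda)]-e^{-t^p}|\le\eps$ and
$\E[\Delta(t)]\le2\eps$.
\end{lemma}

\begin{proof}
For small $\eps$, the bound in Lemma~\ref{lem:main} is at most
$(\ln k)^{-k/2}$, and $\ln\ln k\ge\frac12\ln\ln\ln(1/\eps)$. By the choice
of $k$, the bound is at most $\eps$. Taking real parts gives the first
claim. The second follows because the average of $r$ pairwise independent
cosines has variance at most $1/r\le\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The algorithm stores $\tilde A_j=\sum_ia_i\tilde X_{i,j}$, where the
$\tilde X_{i,j}$ are finite-precision versions of the $X_{i,j}$. Below we
arrange that, with probability at least $0.9$,
\begin{equation}\label{eq:prec}
|\tilde A_j-A_j|\le\eps\qquad\text{for all }j\in[r].
\end{equation}

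\emph{Correctness.} If $a=0$, all counters vanish and the output is $0$.
Otherwise $\lambda\ge1$, since $a$ is integral. Suppose that \eqref{eq:prec}
and the event of Lemma~\ref{lem:median} hold. Then the computed scale $A$
lies in $[\alpha\lambda/4,2\beta\lambda]$, so $\tau=\lambda/A$ lies in
$I=[1/(2\beta),4/\alpha]$. In fact $\tau$ lies in the nonrandom set
\[
T=\{t\in I:\lambda/t\text{ is a power of }2\},
\]
which has $O(1)$ elements. Summing Lemma~\ref{lem:cos} over $T$ gives
\begin{equation}\label{eq:sup}
\E\Big[\sup_{t\in T}\Delta(t)\Big]=O(\eps).
\end{equation}
By Markov's inequality the supremum is $O(\eps)$ with probability at least
$0.9$.

All three events hold together with probability at least $0.7$. Then the
computed average $y=\frac1r\sum_j\cos(\tilde A_j/A)$ equals
$e^{-\tau^p}+O(\eps)$. The map $y\mapsto(-\ln y)^{1/p}$ is Lipschitz on
compact subintervals of $(0,1)$, so the output is
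$A(\tau+O(\eps))=(1\pm O(\eps))\lambda$. Reducing the universe costs a
further $0.01$ in probability, which leaves more than $2/3$.

\emph{Precision.} We use the formula of Chambers, Mallows, and Stuck
\cite{CMS}: if $(u,v)$ is uniform in $(0,1)^2$ and $\phi=\pi(u-1/2)$, then
\[
G(u,v)=\frac{\sin(p\phi)}{(\cos\phi)^{1/p}}
\Big(\frac{\cos((1-p)\phi)}{\ln(1/v)}\Big)^{(1-p)/p}
\]
has law $\Dp$. On $[\eta,1-\eta]^2$, the quantities $\cos\phi$,
$\cos((1-p)\phi)$ and $\ln(1/v)$ all lie in $[\eta,1/\eta]$. So $G$ and its
gradient are bounded there by $\eta^{-O(1)}$.

Let $b=\lceil C\log(mM)\rceil$ for a large constant $C$. Cut the unit square
into cells of side $2^{-b}$ and label them by the elements of the field
$\mathbb{F}$ of order $4^b$. Regard $[n]$ and $[r]$ as subsets of
$\mathbb{F}$. Store two independent, uniformly random polynomials $P_0,P_1$
over $\mathbb{F}$ of degree less than $k$. The seed of row $j$ is the
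polynomial $P_0+jP_1$. These seeds are uniform and pairwise independent, and
the values of each are uniform and $k$-wise independent. The value of seed
$j$ at $i$ names a cell. Let $\tilde X_{i,j}$ be $G$ at the center of that
cell, computed as a multiple of $2^{-b}$ with error at most $2^{-b}$.

For the analysis only, let $X_{i,j}$ be $G$ at a uniformly random point of
the same cell, chosen independently for each $(i,j)$. These variables have
exactly the properties required in Figure~\ref{fig:alg}. At most $mr$ of
them have $a_i\neq0$. With probability at least $0.9$, all the corresponding
points lie in $[\eta,1-\eta]^2$, where $\eta=1/(40mr)\ge1/(40m^2)$. For
large $C$ their cells then lie in $[\eta/2,1-\eta/2]^2$, and
\[
|\tilde X_{i,j}-X_{i,j}|\le m^{O(1)}2^{-b}\le\eps/(mM).
\]
Since $\|a\|_1\le mM$, this gives \eqref{eq:prec}.

\emph{Space.} Cell centers are at distance at least $2^{-b-1}$ from the
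boundary, so $|\tilde X_{i,j}|\le2^{O(b)}$ always. Each counter is thus
stored exactly in $O(b)$ bits. The polynomials take $O(kb)$ bits. Field
arithmetic, and the evaluation of elementary functions to $O(b)$ bits, need
$O(b)$ bits of workspace. The total is $O((r+k)b)=O(\eps^{-2}\log(mM))$.
\end{proof}

\subsection{Using the Exact Median}\label{sec:exact}

The rounding of $A$ was used only to obtain \eqref{eq:sup}. Without
rounding, we need the same bound on the whole interval $I$. It follows from
Kolmogorov's standard chaining argument.

\begin{lemma}\label{lem:chain}
Suppose the rows are $\ell$-wise independent for an even constant
$\ell>2/p$. Let $L\ge1$ be a constant and let $\eps$ be small enough. Then
$\E[\sup_{0\le t<L}\Delta(t)]=O(\eps)$.
\end{lemma}

\begin{proof}
Scale so that $\lambda=1$, and put
$W(t)=\frac1r\sum_j(\cos(tA_j)-\E[\cos(tA_j)])$. By Lemma~\ref{lem:cos}, it
suffices to show that $\E[\sup_t|W(t)|]=O(r^{-1/2})$.

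The angles in Lemma~\ref{lem:main} are pairwise independent with mean zero.
So \eqref{eq:var} gives $\E[1-\cos(tA_j)]\le\E[S^2]\le\pi^2t^p$. Averaging
over $t\in[0,h]$ and using $\min\{4,x^2\}=O(1-\frac{\sin x}{x})$, we get
\begin{equation}\label{eq:tail}
\E\big[\min\{2,h|A_j|\}^2\big]=O(h^p).
\end{equation}
If $|t-t'|\le h$, then $|\cos(tA_j)-\cos(t'A_j)|\le\min\{2,h|A_j|\}$. Hence
$r(W(t)-W(t'))$ is a sum of $r$ bounded, centered, $\ell$-wise independent
variables of variance $O(h^p)$. Expand its $\ell$th moment. A term vanishes
unless each of its indices is repeated, and the terms with $d\le\ell/2$
distinct indices contribute $O((rh^p)^d)$. Thus
\begin{equation}\label{eq:incr}
\E\big[|W(t)-W(t')|^\ell\big]=O\big((h^p/r)^{\ell/2}\big)
\qquad\text{whenever }|t-t'|\le h\text{ and }rh^p\ge1 .
\end{equation}

Let $h_d=L2^{-d}$, let $t_d$ be $t$ rounded down to a multiple of $h_d$, and
let $D$ be the largest integer with $rh_D^p\ge1$. Since $W(t_0)=W(0)=0$,
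\[
W(t)=\sum_{d=1}^D\big(W(t_d)-W(t_{d-1})\big)+\big(W(t)-W(t_D)\big).
\]
There are $2^d$ possible pairs $(t_d,t_{d-1})$. By \eqref{eq:incr}, the
$d$th term has expected maximum absolute value
$O(2^{d/\ell}2^{-dp/2}r^{-1/2})$. These bounds sum to $O(r^{-1/2})$ because
$1/\ell<p/2$. For every $t$, the last term is at most $V+\E[V]$ in absolute
value, where $V=\frac1r\sum_j\min\{2,h_D|A_j|\}$. Finally,
$\E[V]=O(h_D^{p/2})=O(r^{-1/2})$ by \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Repeat the proof of (a) with $T=I$, using Lemma~\ref{lem:chain} for
\eqref{eq:sup}. Give row $j$ the seed $P_0+jP_1+\dots+j^{\ell-1}P_{\ell-1}$,
where the $P_d$ are independent uniform polynomials of degree less than $k$.
These seeds are $\ell$-wise independent, and storing the $P_d$ takes $O(kb)$
bits.
\end{proof}

\appendix
\section{Appendix}

\subsection{Reducing the Universe}\label{sec:universe}

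This is the hashing scheme of \cite{FKS}, used as in \cite{KNW08}. Suppose
$n>m^2$, and choose $q$ uniformly among the first
$\lceil100m^2\log_2n\rceil$ primes. At most $\binom m2\log_2n$ primes divide
a difference of two distinct indices in the stream. So these indices stay
distinct modulo $q$, except with probability $1/200$. Next apply a pairwise
independent hash function from the residues to a set of size between
$100m^2$ and $200m^2$. This causes a collision with probability at most
$1/200$. If neither step causes a collision, the norm is unchanged. Storing
$q$ and the hash function takes $O(\log m+\log\log n)$ bits.

\subsection{Notes on the Statement of Theorem~\ref{thm:main}}
\label{sec:example}

Nothing above depends on this section. It shows that one cannot have both
the exact median and arbitrary pairwise independent rows for all $p$. Take
$n=1$ and $a_1=1$, and work in exact arithmetic. Then Figure~\ref{fig:alg}
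requires only that $A_1,\dots,A_r\sim\Dp$ be pairwise independent.

\begin{proposition}
Fix $0<p<1/14$ and $K>0$. For all large $r$ there are pairwise independent
$A_1,\dots,A_r\sim\Dp$ for which the estimator with the exact median lies in
$1\pm K/\sqrt r$ with probability less than $1/4$.
\end{proposition}

\begin{proof}
We use the classical facts that the density of $\Dp$ is smooth, positive,
and asymptotic to a constant times $|x|^{-1-p}$ at infinity
\cite{Zolotarev}. We start with independent $Z_1,\dots,Z_r\sim\Dp$ and move
some of the large ones slightly, so that their cosines line up.

Let $|Z_J|$ be the median of the $|Z_j|$, and put $w=r^{-4}$. Let $t_0$ be
$t=1/|Z_J|$ rounded down to a multiple of $w$. When $t_0>0$, write
$|Z_j|=x_j+2\pi y_j/t_0$ with $x_jt_0\in2\pi\mathbb{Z}$ and $y_j\in[0,1)$.
Let $B$ be the set of $j$ such that $r^7\le x_j\le2r^7$ and $x_jw/(2\pi)$ is
within $1/100$ of an integer $N_j$. With probability $1-o(1)$, all of the
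following hold.
\begin{itemize}
\item $t_0$ lies between two fixed positive constants. This is because the
sample median converges.
\item No $j\ne J$ has $1/|Z_j|\in[t_0,t_0+w)$, and the $N_j$ for $j\in B$
are distinct. Each pair of indices causes a violation with probability
$O(r^{-3})$.
\item $|B|=\Omega(r^{1-7p})$, so that $\sqrt r=o(|B|)$. Indeed, $B$ contains
every $j$ with $|Z_j|\in[1.1r^7,1.9r^7]$ and $|Z_j|w/(2\pi)$ within $1/200$
of an integer. These are independent events of probability
$\Omega(r^{-7p})$.
\end{itemize}
If any of these fails, set $A_j=Z_j$ for all $j$. Otherwise condition on
$J$, $t_0$, $B$, all signs, the $x_j$ for $j\in B$, and the $Z_j$ for
$j\notin B\cup\{J\}$. These data determine the three properties, and they
only confine each remaining $|Z_j|$ to an interval. So $t$ and the $y_j$ for
$j\in B$ are conditionally independent. Their inverse distribution functions
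express them as
\[
t=t_0+ws+O(w^2),\qquad y_j=u_j+o(1),
\]
where $s$ and the $u_j$ are independent and uniform in $[0,1)$, and the
error terms are uniform.

Draw a fresh uniform $v\in[0,1)$, replace each $u_j$ by $(v-N_js)\bmod1$,
and call the resulting sample $A_1,\dots,A_r$. A nonsingular integer matrix
preserves the uniform measure on the two-dimensional torus. So any two of
the variables $s$ and $u_j$ ($j\in B$) are still independent and uniform.
Every pair $(A_j,A_{j'})$ therefore has the same law as $(Z_j,Z_{j'})$, and
the median is still $A=1/t$. For $j\in B$,
\[
|A_j|\,t\equiv x_jws+2\pi u_j+o(1)
\equiv2\pi v+(x_jw-2\pi N_j)s+o(1)\pmod{2\pi},
\]
so $\cos(A_j/A)$ is within $0.07$ of $\cos(2\pi v)$.

Now fix $s$ as well. This fixes $A$ and all the cosines with $j\notin B$. An
output in $1\pm K/\sqrt r$ requires
$\sum_j\cos(A_j/A)=re^{-t^p}+O(\sqrt r)$. This confines $\cos(2\pi v)$ to a
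fixed interval of length $0.14+O(\sqrt r/|B|)<0.2$, an event of probability
at most $\arccos(0.8)/\pi<0.21$.
\end{proof}

\end{document}
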